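\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Appointment Scheduling in Random Order: A Constant Ratio,\\ Higher Moments, and an Unknown Number of Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online appointment scheduling, $n$ jobs with weights and processing times are presented in uniformly random order. Each job must be given an irrevocable starting time before the next one is seen, and the goal is to minimize the weighted sum of completion times. G\"obel, Kesselheim, and T\"onnis (ESA,~2015) obtained a constant competitive ratio for unit processing times and a ratio of $O(\log n)$ in general, which left open whether a constant is possible for arbitrary processing times.
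We show that it is. Our algorithm is $24$-competitive, and on a single machine this factor holds for the expected completion time of every individual job. The result extends to unrelated machines with release dates, where it turns any offline $\alpha$-approximation into a $24\alpha$-competitive algorithm.
We then determine the optimal ratio in two further settings. For the weighted sum of the $q$-th powers of the completion times it is $\Theta(q)^q$. If the algorithm knows only an upper bound $N$ on the number of jobs, the optimal ratio on a single machine is $(1/2+o(1))\ln N$. The lower bounds use Ramsey's theorem and apply to all randomized algorithms, including those that use the numerical values of the weights.
\end{abstract}

\section{Introduction}

In most models of online scheduling, a job that cannot be processed right away waits in a queue, and the scheduler decides later when to run it. Many services do not work like this. A customer who calls a workshop or a clinic expects to be given a date during the call, and expects the date to be kept when more urgent requests come in. The scheduler must therefore leave room for customers it has not heard from, without knowing how important they are or how much time they will need.

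\citet{GKT15} formalized this situation as \emph{online appointment scheduling}. Jobs with weights $w_j$ and processing times $p_j$ are presented one at a time, and each is immediately assigned an interval of length $p_j$ on a single machine. The intervals must be disjoint. The objective is $\sum_j w_jC_j$, where $C_j$ is the completion time of job $j$. Offline, it is optimal to process the jobs in non-increasing order of $w_j/p_j$~\citep{Smith56}. Online, if an adversary chooses the order of presentation, the competitive ratio is $\Omega(n)$ even for unit processing times~\citep{GKT15}.

Much more is possible when the order is uniformly random, as in the secretary problem. For this case \citeauthor{GKT15} gave a constant-competitive algorithm for unit processing times, and an $O(\log n)$-competitive algorithm for arbitrary processing times. To our knowledge the second bound has not been improved, and no super-constant lower bound was known. The difficulty is that a few short jobs can make a long stretch of time useless for a long job. Setting aside separate space for each of logarithmically many job lengths avoids this, but costs a logarithmic factor.

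\subsection{Our Contribution}

We show that the logarithmic factor is unnecessary in the model of \citeauthor{GKT15}, where the number of jobs is known, and that it is unavoidable when the number of jobs is unknown. All upper bounds come from one family of algorithms, and all lower bounds from one reduction to rank-based rules.

\paragraph{A Constant Ratio.}
Our main result is a $24$-competitive algorithm for arbitrary processing times (Theorem~\ref{thm:main}). When the $\ell$-th job is presented, the algorithm computes an offline schedule for the first $\ell$ jobs. It multiplies the completion time of the new job in that schedule by $5\sqrt{n/\ell}$ and takes the product as a target. The time axis is cut into zones of geometrically increasing length, and the job is appended to the first zone beyond its target that has room for it.

The idea of stretching a job's position in a schedule for the jobs seen so far, and moving it back if that position is taken, is due to \citet{GKT15}. Two things let us handle arbitrary processing times. First, jobs of all lengths share the same zones, and each zone is filled without gaps. Second, we control the total load of any run of consecutive zones by a single weighted sum. We bound the moment generating function of this sum by revealing the jobs in reverse order. It follows that the probability of being refused by $s$ zones falls faster than the zones grow.

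The analysis needs only two properties of the offline schedule: it is feasible, and it does not depend on the order of presentation. The result therefore holds for unrelated machines with release dates, and for any offline approximation algorithm. We do not determine the optimal constant, but we show that it exceeds $2.48$, already for unit processing times on one machine.

\paragraph{Higher Moments.}
Long delays can be penalized more heavily by minimizing $\sum_jw_jC_j^q$ for some $q\geq1$. With different stretch factors the same algorithm is $2(53q)^q$-competitive (Theorem~\ref{thm:moments}), and no algorithm has a ratio below $(q/e)^q$ for all $n$. The $q$-th root of the optimal ratio is thus $\Theta(q)$.

\paragraph{Unknown Number of Jobs.}
Suppose that the algorithm knows only that $n\leq N$. We show that the optimal ratio on a single machine is then $(1/2+o(1))\ln N$ (Theorems~\ref{thm:unknown} and~\ref{thm:lower}). The lower bound holds for unit processing times and the upper bound for arbitrary ones, so to first order the processing times make no difference.

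\subsection{Further Related Work}

\paragraph{Random-Order Algorithms.}
\citet{GS20} survey the random-order model. Following an offline solution for the requests seen so far, and analyzing the result by revealing the requests backwards, is the method of \citet{KRTV13,KRTV18} for online matching and packing. In those problems a request that does not fit is lost. In ours it is delayed, and the delay has no a priori bound, which is why we need tail estimates. Objectives that charge for a bad position also appear in the expected-rank secretary problem~\citep{CMRS64} and in secretary ranking~\citep{ABP19}.

\paragraph{Min-Sum Scheduling and Hashing.}
Geometrically growing time intervals are a standard tool for minimizing weighted completion time~\citep{HSSW97}, and so is a random shift of these intervals~\citep{CPSSSW96}. The argument about maximal runs of full zones in Section~\ref{sec:unknown} is borrowed from the analysis of linear probing~\citep[e.g.,][]{PPR09}.

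\paragraph{Lower Bounds.}
\citet{MSM85} used Ramsey's theorem to pass from algorithms that see numerical values to algorithms that only compare them. \citet{CDFS19} did so for optimal stopping with a value objective, and \citet{CDFSZ21} gave a version based on the finite Ramsey theorem. Our Lemma~\ref{lem:ordinal} adapts this technique to scheduling. The use of a harmonic prior on the number of arrivals comes from work on the secretary problem with an unknown horizon~\citep{ABT82,GV13}.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$ and $H_n=\sum_{i=1}^n1/i$.

\paragraph{Schedules.}
An instance consists of a set of machines and a set $J$ of $n$ jobs. Job $j$ has a weight $w_j\geq0$ and, for each machine $h$, a processing time $p_{hj}>0$ and a release date $r_{hj}\geq0$. A schedule assigns to each job $j$ a machine $h$ and an interval $[S_j,C_j)$ with $S_j\geq r_{hj}$ and $C_j=S_j+p_{hj}$. Intervals on the same machine must be disjoint. The cost of a schedule is $\sum_jw_jC_j^q$, where $q=1$ unless stated otherwise. For $W\subseteq J$ we write $\OPT(W)$ for the minimum cost of a schedule of $W$.

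By the \emph{single-machine problem} we mean the case of one machine, no release dates, and $q=1$. This is the problem of \citet{GKT15}.

\paragraph{Online Algorithms.}
The jobs are presented in a uniformly random order $j_1,\dots,j_n$, all before time zero. The algorithm must fix the machine and the interval of $j_\ell$ in step $\ell$, when it has seen only the jobs in $W_\ell=\{j_1,\dots,j_\ell\}$. It is \emph{$c$-competitive} if its expected cost is at most $c\cdot\OPT(J)$ on every instance. An optimal schedule of $J$ restricts to a schedule of $W_\ell$, so
\begin{equation}\label{eq:sample}
\E[\OPT(W_\ell)]\leq\frac{\ell}{n}\,\OPT(J).
\end{equation}

\paragraph{Offline Routines.}
An \emph{$\alpha$-approximate offline routine} maps every set $W$ of jobs to a schedule of $W$ of cost at most $\alpha\cdot\OPT(W)$. The schedule must depend on the set $W$ only. To break ties we assume that jobs carry distinct identifiers that do not depend on the order of presentation. This is without loss of generality, since the algorithm can attach an independent random tag to each job and we can condition on the tags. For the single-machine problem we always use Smith's rule, for which $\alpha=1$, and we denote by $C_j^*$ the completion time of $j$ when this rule is applied to $J$.

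\section{Known Number of Jobs}\label{sec:known}

In this section the algorithm knows $n$. We prove the following two results.

\begin{theorem}\label{thm:main}
Given an $\alpha$-approximate offline routine, there is a $24\alpha$-competitive algorithm for appointment scheduling on unrelated machines with release dates. For the single-machine problem, the algorithm satisfies $\E[C_j]\leq24\,C_j^*$ for every job $j$.
\end{theorem}

\begin{theorem}\label{thm:moments}
Let $q\geq1$. Given an $\alpha$-approximate offline routine for the cost $\sum_jw_jC_j^q$, there is a $2(53q)^q\alpha$-competitive algorithm for this cost on unrelated machines with release dates.
\end{theorem}

With unlimited computation we can take $\alpha=1$. Apart from its calls to the offline routine, the algorithm performs polynomially many arithmetic operations. It is thus efficient for the single-machine problem. On unrelated machines with release dates, the $2$-approximation of \citet{Skutella01} gives an efficient $48$-competitive algorithm.

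Section~\ref{sec:def} defines the algorithm and proves two structural lemmas. Section~\ref{sec:warmup} explains the choice of parameters, and Sections~\ref{sec:proof-main} and~\ref{sec:proof-moments} prove the theorems.

\subsection{Definition and Structural Lemmas}\label{sec:def}

A \emph{stretch-and-fit algorithm} is specified by an offline routine, \emph{stretch factors} $a_1\geq a_2\geq\dots\geq1$, a number $\lambda>1$, and a distribution $\nu$ on $(0,1]$.

The algorithm first draws $\theta$ uniformly from $[0,1)$ and sets $z_k=\lambda^{k+\theta}$ for $k\in\Z$. On each machine, \emph{zone $k$} is the interval $[z_k,z_{k+1})$. The \emph{load} of a zone is the total processing time of the jobs booked in it. These jobs always occupy an initial segment of the zone. Step $\ell$ is as follows.
\begin{enumerate}
\item Apply the offline routine to $W_\ell$. Let $h_\ell$, $\hat S_\ell$, and $p_\ell$ be the machine, the starting time, and the processing time of $j_\ell$ in the resulting schedule. Let $\hat C_\ell=\hat S_\ell+p_\ell$.
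\item Draw $u_\ell$ independently from $\nu$. The \emph{target} of $j_\ell$ is $x_\ell=a_\ell(\hat S_\ell+u_\ell p_\ell)$, and its \emph{home zone} is $k_\ell=\min\{k:z_k\geq x_\ell\}$.
\item Offer $j_\ell$ to the zones $k_\ell,k_\ell+1,\dots$ of machine $h_\ell$ in this order. A zone \emph{refuses} the job if its load plus $p_\ell$ exceeds its length. Book the job in the first zone that does not refuse it, directly after the jobs already there.
\end{enumerate}
The last step terminates because the lengths of the zones are unbounded. The job starts no earlier than $x_\ell\geq\hat S_\ell$, so its release date is respected. We denote by $D_\ell$ the number of zones that refuse $j_\ell$.

The zone in which a job ends up depends on the whole history. Its machine, processing time, and target, however, depend only on $W_\ell$, $j_\ell$, and $u_\ell$. The first lemma exploits this. Let $\G_\ell=(\theta,W_\ell,j_\ell,u_\ell)$.

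\begin{lemma}\label{lem:backward}
Fix $\ell$ and condition on $\G_\ell$. Let $\psi$ be a function such that $\xi_i=\psi(h_i,p_i,x_i)$ always lies in $[0,1]$ for $i<\ell$. Suppose that $\E[\xi_i\mid W_i]\leq\mu_i$ for numbers $\mu_1,\dots,\mu_{\ell-1}$ whose sum is at most $\mu$. Then $X=\sum_{i<\ell}\xi_i$ satisfies $\E[X]\leq\mu$ and
\[
\Pr[X\geq y]\leq e^{(b-1)\mu}\,b^{-y}\qquad\text{for all $b\geq1$ and all real $y$}.
\]
\end{lemma}
\begin{proof}
The bound on $\E[X]$ is immediate. For the tail bound, reveal the pairs $(j_i,u_i)$ in the order $i=\ell-1,\dots,1$. Just before $(j_i,u_i)$ is revealed, the set $W_i$ and the values $\xi_{i+1},\dots,\xi_{\ell-1}$ are known. Given everything revealed so far, $j_i$ is uniform in $W_i$ and $u_i$ is an independent draw from $\nu$. The conditional expectation of $\xi_i$ is therefore $\E[\xi_i\mid W_i]\leq\mu_i$.

Since $b^{\xi}\leq1+(b-1)\xi$ for $\xi\in[0,1]$, the conditional expectation of $b^{\xi_i}$ is at most $e^{(b-1)\mu_i}$. Hence $\E[b^X]\leq e^{(b-1)\mu}$, and Markov's inequality gives the claim.
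\end{proof}

The numbers $\mu_i$ will come from the fact that the offline schedule never runs two jobs on one machine at the same time.

\begin{lemma}\label{lem:disjoint}
Let $[S_j,S_j+p_j)$ be finitely many disjoint intervals in $[0,\infty)$, let $a>0$, and let $\varphi:(0,\infty)\to[0,\infty)$ have integral $I$.
\begin{enumerate}
\item[(i)] If $\varphi$ is non-increasing, then $\sum_jp_j\,\varphi\bigl(a(S_j+p_j)\bigr)\leq I/a$.
\item[(ii)] If $0<\eps<1$ and $u$ is uniform on $[\eps,1]$, then $\sum_jp_j\,\E\bigl[\varphi\bigl(a(S_j+up_j)\bigr)\bigr]\leq I/((1-\eps)a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_j=\int_{S_j}^{S_j+p_j}\varphi(ay)\dd y$. The $j$-th term is at most $I_j$ in~(i) and at most $I_j/(1-\eps)$ in~(ii). By disjointness, $\sum_jI_j\leq I/a$.
\end{proof}

\subsection{Warm-Up: Choosing the Stretch Factors}\label{sec:warmup}

Take $u_\ell=1$ and look only at the targets. The job $j_\ell$ is uniform in $W_\ell$, so~\eqref{eq:sample} gives
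\begin{equation}\label{eq:share}
\E\bigl[w_{j_\ell}\hat C_\ell^{\,q}\bigr]\leq\frac{\alpha\,\E[\OPT(W_\ell)]}{\ell}\leq\frac{\alpha\,\OPT(J)}{n}.
\end{equation}
For $q=1$, the expected weighted sum of the targets thus exceeds $\alpha\,\OPT(J)$ by a factor of at most $\frac1n\sum_\ell a_\ell$. On the other hand, apply Lemma~\ref{lem:disjoint}(i) to the indicator function of $(0,x]$. It shows that the expected total length of the jobs sent to a given machine with a target of at most $x$ is at most $x\sum_\ell1/(\ell a_\ell)$.

We want both $\frac1n\sum_\ell a_\ell$ and $\sum_\ell1/(\ell a_\ell)$ to be bounded. For constant stretch factors their product is $H_n$. By the Cauchy--Schwarz inequality the product is smallest when $a_\ell$ is proportional to $\ell^{-1/2}$, and it is then less than $4$. It remains to show that jobs are not pushed far beyond their targets.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

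For both theorems we use the stretch-and-fit algorithm with
\[
\lambda=2,\qquad u_\ell=1,\qquad a_\ell=5q\,(n/\ell)^{1/(2q)}.
\]
Zone $k$ then has length $z_k$, and $x_\ell=a_\ell\hat C_\ell\geq a_\ell p_\ell$.

\begin{lemma}\label{lem:tail}
Fix $\ell$, condition on $\G_\ell$, and write $a=a_\ell$ and $k=k_\ell$. For $t\geq0$, let $L_t$ be the load of zone $k+t$ of machine $h_\ell$ before step $\ell$. Then
\[
\E[L_0]\leq\frac{2q\,z_k}{a}\qquad\text{and}\qquad\Pr[D_\ell\geq s]\leq e^{2q(s+1)}\,3^{-s(a-1)}\quad\text{for all integers $s\geq1$}.
\]
\end{lemma}
\begin{proof}
Fix $s\geq1$ and define
\[
\varphi(x)=\begin{cases}
1/z_k&\text{if }0<x\leq z_k,\\
1/z_{k+t}&\text{if }z_{k+t-1}<x\leq z_{k+t}\text{ for some }1\leq t\leq s-1,\\
0&\text{if }x>z_{k+s-1}.
\end{cases}
\]
This function is non-increasing, satisfies $\varphi(x)\leq1/x$, and has integral $(s+1)/2$.

For $i<\ell$, let $\xi_i=a\,p_i\,\varphi(x_i)$ if $h_i=h_\ell$, and $\xi_i=0$ otherwise. Then $\xi_i\leq ap_i/x_i\leq a/a_i\leq1$. We apply Lemma~\ref{lem:disjoint}(i) to the jobs on machine $h_\ell$ in the offline schedule of $W_i$ and obtain
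\[
\E[\xi_i\mid W_i]\leq\mu_i:=\frac{s+1}{2}\cdot\frac{a}{i\,a_i}=\frac{s+1}{2}\cdot\frac1i\Bigl(\frac i\ell\Bigr)^{1/(2q)}.
\]
Since $\sum_{i<\ell}i^{1/(2q)-1}\leq\int_0^\ell y^{1/(2q)-1}\dd y=2q\,\ell^{1/(2q)}$, Lemma~\ref{lem:backward} applies to $X=\sum_{i<\ell}\xi_i$ with $\mu=q(s+1)$.

A job booked in zone $k+t$, where $0\leq t\leq s-1$, has a target of at most $z_{k+t}$. The value of $\varphi$ at its target is thus at least $1/z_{k+t}$, wherever its home zone lies. Therefore
\begin{equation}\label{eq:load}
X\geq a\sum_{t=0}^{s-1}\frac{L_t}{z_{k+t}}.
\end{equation}
Taking $s=1$ and using $\E[X]\leq2q$ proves the first claim.

If $D_\ell\geq s$, then for each $t\leq s-1$ we have $L_t>z_{k+t}-p_\ell\geq(1-1/a)\,z_{k+t}$, because $p_\ell\leq x_\ell/a\leq z_k/a$. By~\eqref{eq:load}, this implies $X\geq s(a-1)$. The second claim follows from Lemma~\ref{lem:backward} with $b=3$.
\end{proof}

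Now let $q=1$. We keep the notation of the lemma and set $\tau=\sqrt{\ell/n}$, so that $a=5/\tau\geq5$. The completion time of $j_\ell$ satisfies
\begin{equation}\label{eq:completion}
C_{j_\ell}\leq z_k+L_0+p_\ell+z_k\sum_{s=1}^{D_\ell}2^s.
\end{equation}
For $D_\ell=0$ this holds with equality. For $D_\ell\geq1$ we have $L_0+p_\ell>z_k$, so the right-hand side exceeds $2^{D_\ell+1}z_k$, which is the end of the zone that accepts the job.

By Lemma~\ref{lem:tail}, and since $2e^2\,3^{1-a}=(2e^2/81)\,3^{5-a}$,
\[
\sum_{s\geq1}2^s\Pr[D_\ell\geq s\mid\G_\ell]\leq e^2\sum_{s\geq1}\bigl(2e^2\,3^{1-a}\bigr)^s\leq\frac{2e^4}{81-2e^2}\cdot3^{5-a}\leq1.65\,\tau^5.
\]
The last step uses $2e^4/(81-2e^2)<1.65$ and $3^{5-a}\leq e^{-5(1/\tau-1)}\leq\tau^5$. Together with $\E[L_0\mid\G_\ell]\leq2z_k/a$ and $p_\ell\leq z_k/a$, inequality~\eqref{eq:completion} yields
\[
\E[C_{j_\ell}\mid\G_\ell]\leq z_k\Bigl(1+\frac3a+1.65\,\tau^5\Bigr).
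\]

The target $x_\ell=a\hat C_\ell$ does not depend on $\theta$. Given $W_\ell$ and $j_\ell$, the variable $\log_2(z_k/x_\ell)$ is therefore uniform on $[0,1)$, and $z_k$ has expectation $x_\ell/\ln2$. Hence
\begin{equation}\label{eq:step}
\E[C_{j_\ell}\mid W_\ell,j_\ell]\leq\frac{\gamma_\ell}{\ln2}\,\hat C_\ell,\qquad\text{where}\quad\gamma_\ell=5\sqrt{\frac n\ell}+3+8.25\Bigl(\frac\ell n\Bigr)^2.
\end{equation}
We have $\sum_{\ell\leq n}\ell^{-1/2}\leq2\sqrt n-1$ and $\frac1n\sum_{\ell\leq n}(\ell/n)^2\leq\frac13+\frac2{3n}$, so
\[
\frac1n\sum_{\ell=1}^n\gamma_\ell\leq15.75-\frac5{\sqrt n}+\frac{5.5}{n}\leq16.25<24\ln2.
\]
Multiplying~\eqref{eq:step} by $w_{j_\ell}$, taking expectations, and using~\eqref{eq:share}, we see that the expected cost is at most $24\alpha\,\OPT(J)$.

For the single-machine problem, fix a job $j$. It is presented in each step with probability $1/n$. If $j_\ell=j$, then $\hat C_\ell\leq C_j^*$, because removing jobs cannot delay $j$ under Smith's rule. Averaging~\eqref{eq:step} over $\ell$ gives $\E[C_j]\leq24\,C_j^*$. \qed

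\subsection{Proof of Theorem~\ref{thm:moments}}\label{sec:proof-moments}

Since $a_\ell-1\geq4q$, Lemma~\ref{lem:tail} gives $\Pr[D_\ell\geq s\mid\G_\ell]\leq\bigl(e^2(e^2/81)^s\bigr)^q$. Non-negative numbers satisfy $\sum_sy_s^q\leq(\sum_sy_s)^q$, so
\[
\E\bigl[2^{qD_\ell}\mid\G_\ell\bigr]\leq1+\sum_{s\geq1}\Bigl(e^2\Bigl(\frac{2e^2}{81}\Bigr)^s\Bigr)^q\leq2.65^{\,q}.
\]
Moreover, $C_{j_\ell}\leq2^{D_\ell+1}z_{k_\ell}\leq2^{D_\ell+2}a_\ell\h\hat C_\ell$. It follows that
\[
\E\bigl[C_{j_\ell}^q\mid\G_\ell\bigr]\leq(10.6\,a_\ell)^q\,\hat C_\ell^{\,q}=(53q)^q\sqrt{n/\ell}\;\hat C_\ell^{\,q}.
\]
The theorem follows from~\eqref{eq:share} and $\frac1n\sum_\ell\sqrt{n/\ell}\leq2$. \qed

\section{Unknown Number of Jobs}\label{sec:unknown}

We now assume that the algorithm knows only an upper bound $N$ on $n$. The number $n$ is still part of the instance, and is fixed before the order is drawn.

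\begin{theorem}\label{thm:unknown}
For the single-machine problem with an unknown number $n\leq N$ of jobs, there is an algorithm with $\E[C_j]\leq(1/2+o(1))\ln N\cdot C_j^*$ for every job $j$. The $o(1)$ term depends only on $N$ and vanishes as $N\to\infty$.
\end{theorem}

The stretch factor will be about $H_N$ in every step, so each job is short compared to its target. This lets us use narrow zones and fill them almost completely. Drawing $u_\ell$ at random spreads out the targets of similar jobs, and is needed for the factor $1/2$.

\begin{proof}
Fix $\eps\in(0,1)$. We use the stretch-and-fit algorithm with $\lambda=1+\eps$, with $\nu$ uniform on $[\eps,1]$, and with $a_\ell=a:=H_N/(1-\eps)$ for all $\ell$. Zone $t$ has length $\eps z_t$. Let $\eta=1/(\eps a)$. Every job $j_i$ satisfies $p_i\leq\eta x_i$, so a job offered to zone $t$ has length at most $\eta z_t$.

Fix $\ell$, condition on $\G_\ell$, and write $k=k_\ell$. Call a zone \emph{tight} if it refuses at least one of $j_1,\dots,j_\ell$. Loads never decrease, so a tight zone $t$ has load greater than $(\eps-\eta)z_t$ before step $\ell$.

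Fix $s\geq1$. For $d\geq s$, let $T_d=\{k+s-d,\dots,k+s-1\}$. Define $\varphi_d(x)=1/z_t$ if $z_{t-1}<x\leq z_t$ for some $t\in T_d$, and $\varphi_d(x)=0$ otherwise. Let
\[
X_d=\frac1\eta\sum_{i<\ell}p_i\,\varphi_d(x_i).
\]

Suppose that $D_\ell\geq s$. Then all zones in $T_s$ are tight. Only finitely many zones are tight, so there is a largest $d\geq s$ such that all zones in $T_d$ are tight. The zone preceding $T_d$ has refused no job. Thus every job $j_i$ with $i<\ell$ that is booked in a zone $t\in T_d$ has its home zone in $T_d$, and satisfies $\varphi_d(x_i)\geq1/z_t$. Summing the loads of these zones gives $X_d\geq d(\eps/\eta-1)$. We conclude that
\begin{equation}\label{eq:run}
\Pr[D_\ell\geq s\mid\G_\ell]\leq\sum_{d\geq s}\Pr\bigl[X_d\geq d(\eps/\eta-1)\mid\G_\ell\bigr].
\end{equation}

Each term of $X_d$ lies in $[0,1]$ because $\varphi_d(x)\leq1/x$. The integral of $\varphi_d$ is $d\eps/(1+\eps)$. By Lemma~\ref{lem:disjoint}(ii), we may therefore apply Lemma~\ref{lem:backward} with
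\[
\mu_i=\frac{1}{i\,\eta\,(1-\eps)a}\cdot\frac{d\eps}{1+\eps}=\frac{1}{i\,H_N}\cdot\frac{d\eps}{(1+\eps)\eta}\qquad\text{and}\qquad\mu=\frac{d\eps}{(1+\eps)\eta}.
\]
For $b=1+\eps$, it shows that the $d$-th term of~\eqref{eq:run} is at most $\rho^d$, where
\[
\rho=(1+\eps)\exp\Bigl(-\frac\eps\eta\Bigl(\ln(1+\eps)-\frac\eps{1+\eps}\Bigr)\Bigr).
\]
We have $\ln(1+\eps)>\eps/(1+\eps)$, and $\eta\to0$ as $N\to\infty$. Hence $\rho\to0$. For all $N$ that are large enough in terms of $\eps$, we obtain
\[
\E\bigl[\lambda^{D_\ell}\mid\G_\ell\bigr]\leq1+\sum_{s\geq1}\frac{(\lambda\rho)^s}{1-\rho}\leq1+\eps.
\]
Since $C_{j_\ell}\leq z_{k+D_\ell+1}\leq\lambda^{D_\ell+2}x_\ell$, it follows that $\E[C_{j_\ell}\mid\G_\ell]\leq(1+\eps)^3x_\ell$.

Finally, fix a job $j$ with processing time $p$. Each job that precedes $j$ under Smith's rule is presented before $j$ with probability $1/2$. The expected target of $j$ is therefore
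\[
a\Bigl(\frac{C_j^*-p}{2}+\frac{1+\eps}{2}\,p\Bigr)\leq\frac{(1+\eps)a}{2}\,C_j^*.
\]
Thus $\E[C_j]\leq\frac{(1+\eps)^4}{1-\eps}\cdot\frac{H_N}{2}\,C_j^*$ for all large $N$. Letting $\eps$ tend to zero sufficiently slowly with $N$ completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our lower bounds hold in the simplest version of the problem.

\begin{theorem}\label{thm:lower}
Consider one machine, unit processing times, and no release dates, and let a randomized algorithm be $c$-competitive.
\begin{enumerate}
\item[(a)] If $q=1$ and the algorithm knows only that $n\leq N$, then $c\geq(H_N+1)/2$.
\item[(b)] If $q\geq1$ is fixed and the algorithm knows $n$, then $c\geq(q/e)^q-o(1)$ as $n\to\infty$.
\item[(c)] If $q=1$ and the algorithm knows $n$, then $c>2.48$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

We first reduce to rules that only compare weights and care only about the heaviest job (Section~\ref{sec:ramsey}). We then bound the performance of such rules (Section~\ref{sec:proof-lower}).

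\subsection{From Weights to Ranks: A Ramsey Argument}\label{sec:ramsey}

A \emph{labeling rule} observes up to $N$ jobs in sequence and learns only the relative order of their weights. It gives each job a label in $[N+1]$ when the job is presented, possibly at random. It may use each label in $[N]$ at most once. Let $K_n$ be the label of the heaviest job when $n$ jobs with distinct weights are presented in random order.

\begin{lemma}\label{lem:ordinal}
Let $\mathcal N$ be a finite set of positive integers with maximum $N$. Suppose that an algorithm that knows only that $n\in\mathcal N$ is $c$-competitive in the setting of Theorem~\ref{thm:lower}. Then there is a labeling rule with $\E[K_n^q]\leq c$ for all $n\in\mathcal N$.
\end{lemma}
\begin{proof}
Give the label $\min\{\lfloor C\rfloor,N+1\}$ to a job with completion time $C$. Completion times are at least $1$ and differ by at least $1$, so no label in $[N]$ is used twice. For a sequence $w$ of $\ell\leq N$ distinct weights, let $Q_w$ be the distribution on $[N+1]^\ell$ of the labels assigned when the input begins with $w$. If $w'$ is a prefix of $w$, then $Q_{w'}$ is the corresponding marginal of $Q_w$.

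Fix an integer $B\geq2$, and consider only weights that are powers of $B$. Color each set of $\ell$ such weights by the list of the integers $\lfloor B\,Q_w(\kappa)\rfloor$. Here $w$ ranges over the orderings of the set, indexed by their relative order, and $\kappa$ ranges over $[N+1]^\ell$. The number of colors is finite. Applying Ramsey's theorem~\citep{Ramsey30} for $\ell=1,\dots,N$ in turn, we obtain a set $V_B$ of $N$ weights in which any two subsets of equal size have the same color. Hence for each relative order $\pi$ of length at most $N$ there is a distribution $Q^B_\pi$ with the following property: $|Q_w(\kappa)-Q^B_\pi(\kappa)|<1/B$ for all $\kappa$ and all sequences $w$ from $V_B$ with relative order $\pi$.

Pass to a sequence of values $B\to\infty$ along which every $Q^B_\pi$ converges, say to $Q_\pi$. The limits are consistent under taking prefixes, and they never use a label in $[N]$ twice. Drawing each label from its conditional distribution given the earlier labels therefore defines a labeling rule with these distributions.

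Now let $n\in\mathcal N$, and take any $n$ weights from $V_B$. Let $w^*$ be the largest. All other weights are at most $w^*/B$, so the optimal cost is at most $w^*(1+N^{q+1}/B)$. The cost of the algorithm is at least $w^*K^q$, where $K$ is the label of the heaviest job. Thus $\E[K^q]\leq c\,(1+N^{q+1}/B)$. As $B\to\infty$ along our sequence, $\E[K^q]$ converges to $\E[K_n^q]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:proof-lower}

Take the labeling rule given by Lemma~\ref{lem:ordinal}, with $\mathcal N=[N]$ for part~(a), and with $\mathcal N=\{n\}$ and $N=n$ for parts~(b) and~(c). Fix $s\in[N]$. Let $y_\ell$ be the probability that the $\ell$-th job receives a label of at most $s$, given that it is the heaviest of the first $\ell$ jobs. The conditioning event has probability $1/\ell$, and at most $s$ jobs receive such a label. Moreover, the heaviest of $n$ jobs is presented in a uniformly random step. Therefore
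\begin{equation}\label{eq:lp}
\sum_{\ell=1}^N\frac{y_\ell}{\ell}\leq s\qquad\text{and}\qquad\Pr[K_n\leq s]=\frac1n\sum_{\ell=1}^ny_\ell.
\end{equation}

For part~(a), draw $n$ at random, with probability $1/((n+1)H_N)$ for each $n<N$ and probability $1/H_N$ for $n=N$. In the resulting average of $\Pr[K_n\leq s]$, the coefficient of $y_\ell$ is
\[
\frac1{H_N}\Bigl(\sum_{n=\ell}^{N-1}\frac1{n(n+1)}+\frac1N\Bigr)=\frac1{\ell H_N}.
\]
By~\eqref{eq:lp}, the label $K$ of the heaviest job thus satisfies $\Pr[K\leq s]\leq s/H_N$. Since $H_N\leq N$,
\[
c\geq\E[K]=\sum_{s=0}^N\Pr[K>s]\geq\sum_{s\geq0}\max\Bigl\{0,\,1-\frac s{H_N}\Bigr\}\geq\frac{H_N+1}{2}.
\]
The last step holds because the trapezoidal rule does not underestimate the integral of a convex function.

For part~(b), let $s=\lfloor q\rfloor$ and $t=e^{-s}$. For $n\geq s$, it follows from~\eqref{eq:lp} and $0\leq y_\ell\leq1$ that
\[
\Pr[K_n\leq s]\leq ts+\sum_{\ell=1}^n\max\Bigl\{0,\,\frac1n-\frac t\ell\Bigr\}.
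\]
As $n\to\infty$, the right-hand side tends to $ts+1-t+t\ln t=1-e^{-s}$. Hence $c\geq\E[K_n^q]\geq(s+1)^q\bigl(e^{-s}-o(1)\bigr)\geq(q/e)^q-o(1)$.

For part~(c), view the jobs with a label of at most $s$ as the choices of a rank-based strategy for the secretary problem in which $s$ choices are allowed and the goal is to choose the best candidate. As $n\to\infty$, the optimal probabilities of success for $s=1,2,3,4$ converge to the partial sums of
\[
e^{-1}+e^{-3/2}+e^{-47/24}+e^{-2761/1152}
\]
\citep{GM66,CCJ15}. These partial sums are less than $0.368$, $0.592$, $0.733$, and $0.824$, respectively. For large $n$ we conclude that
\[
c\geq\E[K_n]\geq1+\sum_{s=1}^4\Pr[K_n>s]\geq1+0.632+0.408+0.267+0.176>2.48.\qquad\qed
\]

\end{document}
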